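\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Elementary proofs of uniform spectral gap asymptotics for a ring of bistable diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the lattice approximation of the stochastic Allen--Cahn equation on a short circle. Di Ges\`u and Le Peutrec bounded its logarithmic Sobolev constant from below and its spectral gap from above, uniformly in the number of sites. We give a short proof of their theorem, with a better lower bound that has the optimal exponential rate. We also prove the Eyring--Kramers formula for the gap, and a uniform lower bound on the next eigenvalue, with no restriction on the number of sites. These two results are due in this generality to Brooks and Di Ges\`u. Here they are obtained by conditioning on the spatial mean, without localisation or Schr\"odinger operators.
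\end{abstract}

\section{Introduction}

Fix $\mu>1$. We study $N$ real particles on a ring, evolving according to
\[
d\xi=-\nabla V(\xi)\,dt+\sqrt{2hN}\,dB ,
\]
where $B$ is a Brownian motion in $\R^N$, $h>0$ is the temperature, and
\[
V(x):=\sum_{k=1}^N u(x_k)+\frac{\mu}{8\sin^2\frac\pi N}\sum_{k=1}^N(x_k-x_{k+1})^2,
\qquad u(t):=\frac14(t^2-1)^2 .
\]
Here $x_{N+1}:=x_1$, and the coupling term is absent if $N=1$. For large $N$ this system approximates the stochastic Allen--Cahn equation on a circle of length $2\pi/\sqrt\mu$.

\medskip
\noindent{\bf Relaxation to equilibrium: background and previous results.}\\[0.1cm]
The equilibrium is the probability measure $m$ proportional to $e^{-V/(hN)}dx$, and the Dirichlet form is $\E(\vp):=hN\int|\nabla\vp|^2dm$. The spectral gap $\lambda(h,N)$ and the logarithmic Sobolev constant $\rho(h,N)$ are the largest constants such that
\[
\lambda(h,N)\Var_m(\vp)\le\E(\vp),\qquad \rho(h,N)\Ent_m(\vp^2)\le2\,\E(\vp)
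\]
for all $\vp\in H^1(m)$, or equivalently for all $\vp\in C_c^\infty(\R^N)$. The operator $L_h:=-hN\Delta+\nabla V\cdot\nabla$ associated with $\E$ has discrete spectrum in $L^2(m)$. We write its eigenvalues, with multiplicity, as $0<\lambda(h,N)\le\lambda_2(h,N)\le\cdots$.

The energy $V/N$ has two minima $\pm\one$, where $\one:=(1,\dots,1)$, separated by a saddle of height $\frac14$ at the origin. For fixed $N$ and $h\to0$, the Eyring--Kramers formula \cite{BGK,HKN,MeSch} gives
\[
\lambda(h,N)\sim p(N)\,e^{-\frac1{4h}},\qquad
p(N):=\frac1\pi\left|\frac{\det\Hess V(\one)}{\det\Hess V(0)}\right|^{\frac12}.
\]
The problem is to make such estimates uniform in $N$. For mean transition times this was done in \cite{BaBoMe,BeGe}. For the constants above, Di Ges\`u and Le Peutrec \cite[Theorem 1.1]{DGLP} proved that, for every $\delta>0$ and all $N$,
\begin{equation}\label{source}
C_\delta\,e^{-\frac{3+2\sqrt2+\delta}{24h}}e^{-\frac1{4h}}\le\rho(h,N)\le\lambda(h,N)\le p(N)\,e^{-\frac1{4h}}(1+Ch),
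\end{equation}
where the first two inequalities hold for all $h>0$ and the last for $h\le1$. They also showed that the upper bound is sharp whenever $\lambda(h,N)$ is uniformly separated from the higher spectrum \cite[Theorem 1.2]{DGLP}, and they established this separation for $N\le Ch^{-\alpha}$ with $\alpha<\frac34$ \cite[Theorem 1.3]{DGLP}.

Brooks and Di Ges\`u \cite{BrDG} removed the restriction on $N$, using IMS localisation, ground state transformations and the Nelson--Glimm--Segal bound. They recently extended this method to a large class of infinite-dimensional gradient systems \cite{BrDG2}.

\medskip
\noindent{\bf Statement of the main results}\\[0.1cm]
Throughout, $h_0>0$ is arbitrary and fixed. The letters $C,c$ denote positive constants that depend only on $\mu$ and $h_0$ and may change from line to line.

\begin{theorem}\label{th1}
For all $\ve>0$, $h>0$ and $N\in\N$,
\begin{equation}\label{lower}
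\ve\,e^{-\frac{(1+\ve)^2}{4h}}\le\rho(h,N)\le\lambda(h,N).
\end{equation}
For all $h\in(0,h_0]$ and $N\in\N$,
\begin{equation}\label{upper}
\lambda(h,N)\le p(N)\,e^{-\frac1{4h}}(1+Ch).
\end{equation}
\end{theorem}

\noindent
Since $\frac49<\frac14+\frac{3+2\sqrt2}{24}$, the choice $\ve=\frac13$ gives \eqref{source} with $C_\delta=\frac13$. The choice $\ve=h$ gives the stronger bound
\[
\rho(h,N)\ge e^{-\frac34}\,h\,e^{-\frac1{4h}}\qquad(h\le1),
\]
whose exponential rate is optimal by \eqref{upper}.

The next two statements contain Theorems 1.2 and 1.3 of \cite{DGLP}. For small $h$ they are the lattice results of \cite{BrDG}, and our contribution is their proof.

\begin{theorem}\label{th2}
For all $h\in(0,h_0]$ and $N\in\N$,
\[
\lambda(h,N)=p(N)\,e^{-\frac1{4h}}\big(1+\epsilon(h,N)\big)\qquad\text{with}\quad|\epsilon(h,N)|\le Ch .
\]
\end{theorem}

\begin{theorem}\label{th3}
For all $h\in(0,h_0]$ and $N\in\N$ we have $\lambda_2(h,N)\ge c$. In particular, there are $h_1,\delta>0$ such that $\Spec(L_h)$ does not meet $(\lambda(h,N),\lambda(h,N)+\delta)$ for any $h\le h_1$ and $N\in\N$.
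\end{theorem}

\noindent{\bf Comments on the techniques}\\[0.1cm]
As in \cite{DGLP}, the bound \eqref{lower} combines the Bakry--\'Emery and Holley--Stroock criteria, through the classical device of splitting the single-site potential into a convex and a bounded part (see e.g.\ \cite{Le}). We split it by completing a square. This removes the cut-off functions and Hessian estimates of \cite{DGLP}, and with them the loss in the exponent.

For \eqref{upper} we keep the test function of \cite{DGLP}. Only a lower bound on its norm is needed, so Jensen's inequality can replace the Laplace asymptotics in large dimension. Jensen's inequality is used for the same purpose in the two-dimensional problem in \cite{BDW}.

For Theorems \ref{th2} and \ref{th3} we condition on the mean of $x$. That $V$ is convex in the remaining directions goes back to \cite{BeFeGe} and is also used in \cite{DGLP,BDW}. We differentiate conditional expectations as in the two-scale method of \cite{OtRe,GOVW,Lel}. That method usually assumes a bounded mixed Hessian, which fails here. The substitute is the observation that the interaction between the mean and the fluctuations is a sum of squares, one of which is exactly the squared mixed Hessian up to a constant; see \eqref{R} and \eqref{mixed}. This reduces the problem to one dimension with a relative loss of order $h$. The final splitting into fluctuations inside the wells and a difference between the wells is in the spirit of \cite{MeSch}. Unlike the method of \cite{BrDG2}, the argument uses the specific form of $V$.

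No result of \cite{DGLP,BrDG,BrDG2} is used in the proofs.

\medskip
\noindent{\bf Plan of the paper}\\[0.1cm]
Section \ref{s2} fixes notation and recalls three classical inequalities. Section \ref{s3} is the whole proof of Theorem \ref{th1}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{th2} and \ref{th3}.

\section{Basic properties of the model}\label{s2}

\subsection{Notation and Gaussian moments}

Products and functions of vectors are taken coordinatewise, and $\ov x:=\frac1N\sum_kx_k$. We give $\R^N$ the scalar product $\langle x,x'\rangle:=\ov{xx'}$, with norm $\|\cdot\|$ and gradient $D=N\nabla$. Then $\|\one\|=1$, the orthogonal projection onto the constants is $Px:=\ov x\,\one$, and
\[
dm\propto e^{-U/h}dx,\qquad \E(\vp)=h\int\|D\vp\|^2dm,\qquad
U(x):=\frac{V(x)}N=\ov{u(x)}+\frac12\langle x,Kx\rangle .
\]
Here $(Kx)_k:=\mu(2x_k-x_{k+1}-x_{k-1})/(4\sin^2\frac\pi N)$. The discrete Fourier transform shows that $K\one=0$ and that the eigenvalues of $K$ on $\one^\perp$ are
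\[
\nu_k=\mu\,\frac{\sin^2(k\pi/N)}{\sin^2(\pi/N)}\ge\mu,\qquad 1\le k\le N-1 .
\]
Since $\nu_k=\nu_{N-k}\ge4\mu k^2/\pi^2$ for $k\le N/2$, we have $\sum_k(\nu_k-1)^{-1}\le C$. The Hessians of $V$ at $\one$ and $0$ are $K+2$ and $K-1$, so
\begin{equation}\label{p}
p(N)=\frac{\sqrt2}\pi\prod_{k=1}^{N-1}\Big(1+\frac3{\nu_k-1}\Big)^{\frac12}\le C .
\end{equation}
(By dominated convergence and Euler's product for the sine, $p(N)$ tends to $\sinh(\pi\sqrt{2/\mu})/(\pi\sin(\pi/\sqrt\mu))$. We shall not need this.)

We use two Gaussian probability measures with density proportional to $e^{-\langle x,Ax\rangle/2h}$. The measure $\gamma_+$ lives on $\R^N$ and has $A=K+2$. The measure $\gamma$ lives on $\one^\perp$ and has $A=K-1$. Both are invariant under cyclic shifts, so every coordinate $x_k$ has variance equal to the expectation of $\|x\|^2$, namely $h\Tr A^{-1}\le Ch$. Writing $\gamma(F)$ for $\int F\,d\gamma$, we get
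\begin{equation}\label{moments}
\gamma_+\big(\ov{x^{2j}}\big)\le Ch^j,\qquad\gamma\big(\ov{x^{2j}}\big)\le Ch^j,\qquad 1\le j\le4 .
\end{equation}

\subsection{Three classical inequalities}

In the first two statements, $\rho_W$ and $\lambda_W$ denote the logarithmic Sobolev and Poincar\'e constants of the probability measure proportional to $e^{-W/h}$ on a Euclidean space, for the energy $h\int\|D\vp\|^2$. One always has $\rho_W\le\lambda_W$; see \cite[Chapter 5]{BaGeLe}.

\medskip
\noindent{\it Bakry--\'Emery criterion} (\cite{BaEm}; see \cite{BoLe} for potentials that are not $C^2$). If $\ve>0$ and $W-\frac\ve2\|\cdot\|^2$ is convex, then $\rho_W\ge\ve$.

\medskip
\noindent{\it Holley--Stroock principle} \cite{HoSt}. If $b$ is bounded, then $\rho_{W+b}\ge e^{-(\sup b-\inf b)/h}\rho_W$.

\medskip
\noindent{\it Hardy's inequality with weights} \cite{Mu}. If $\omega$ is positive and continuous on $[0,1]$ and $f\in C^1([0,1])$, then
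\begin{equation}\label{muck}
\int_0^1(f-f(1))^2\omega\ \le\ 4\sup_{0<t<1}\Big(\int_0^t\omega\int_t^1\frac1\omega\Big)\int_0^1f'^2\omega .
\end{equation}

\section{Bounds uniform in the dimension}\label{s3}

\subsection{Lower bound on $\rho(h,N)$}

Let $r_+:=\max(r,0)$. Completing the square,
\[
u(t)=\frac\ve2t^2+\frac14(t^2-1-\ve)_+^2+\frac14(1+\ve-t^2)_+^2+\text{const}.
\]
The second term is convex in $t$, and the third takes values in $[0,\frac14(1+\ve)^2]$. Averaging over the sites and using $K\ge0$, we obtain $U=W+b$, where $W-\frac\ve2\|\cdot\|^2$ is convex and $0\le b\le\frac14(1+\ve)^2$. The Bakry--\'Emery criterion and the Holley--Stroock principle give \eqref{lower}. \qed

\subsection{Upper bound on $\lambda(h,N)$}

For $A>0$ let $Z(A):=\int_{\R^N}e^{-\langle x,Ax\rangle/2h}dx=(2\pi hN)^{N/2}(\det A)^{-1/2}$. The operator $K-1+2P$ is positive with determinant $|\det(K-1)|$, so
\[
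p(N)=\frac1\pi\,\frac{Z(K-1+2P)}{Z(K+2)} .
\]
Take the test function
\[
\vp(x):=\chi(\ov x),\qquad\chi(s):=\frac2{\sqrt{2\pi h}}\int_0^se^{-\frac{t^2}{2h}}dt .
\]
It is odd, so it has mean zero under $m$. We have $h\|D\vp\|^2=\frac2\pi e^{-\ov x^2/h}$. Dropping the quartic term of $U$ gives $U(x)+\ov x^2\ge\frac14+\frac12\langle x,(K-1+2P)x\rangle$. Hence
\begin{equation}\label{num}
h\int\|D\vp\|^2e^{-U/h}dx\le\frac2\pi\,e^{-\frac1{4h}}\,Z(K-1+2P).
\end{equation}

To bound the norm of $\vp$ from below, write
\[
U(\one+z)=\frac12\langle z,(K+2)z\rangle+\ov{z^3}+\frac14\ov{z^4},
\]
and set $S:=\{z:|\ov z|\le\frac12\}$ and $q:=\chi(\frac12)$. The number $q$ is the probability that a centred normal variable of variance $h$ lies in $[-\frac12,\frac12]$. Thus $q\ge c$, and $1-q\le4h$ by Chebyshev's inequality. Under $\gamma_+$ the variable $\ov z$ has variance $h/2$, so $\gamma_+(S)\ge q$.

On the two disjoint sets $\pm(\one+S)$ we have $\vp^2\ge q^2$. Apply Jensen's inequality to $\gamma_+$ conditioned on $S$. The cubic term has mean zero because $S=-S$, and the quartic term has mean at most $Ch^2/q$ by \eqref{moments}. Therefore
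\begin{equation}\label{den}
\int\vp^2e^{-U/h}dx\ge2q^2Z(K+2)\int_Se^{-\frac1h(\ov{z^3}+\frac14\ov{z^4})}d\gamma_+\ge2q^3e^{-Ch/q}Z(K+2).
\end{equation}
Since $q^{-3}e^{Ch/q}\le1+Ch$, dividing \eqref{num} by \eqref{den} gives \eqref{upper}. This completes the proof of Theorem \ref{th1}. \qed

\section{Sharp asymptotics of the spectral gap}\label{s4}

From now on $h\le h_0$.

\subsection{Conditioning on the mean}

Write $x=s\one+y$ with $s=\ov x$ and $y\in\one^\perp$, so that $\|D\vp\|^2=(\partial_s\vp)^2+\|D_y\vp\|^2$. Expanding $U$ gives
\[
U=u(s)+\frac12\langle y,(K-1)y\rangle+R(s,y),
\]
where
\begin{equation}\label{R}
R=\frac32s^2\,\ov{y^2}+s\,\ov{y^3}+\frac14\ov{y^4}=\frac12s^2\|y\|^2+\frac14\|2sy+y^2\|^2\ge0 .
\end{equation}
Since $D_y\partial_sR=3(1-P)(2sy+y^2)$, it follows that
\begin{equation}\label{mixed}
\|D_y\partial_sR\|^2\le36R .
\end{equation}

Set $g(s):=\gamma(e^{-R/h})$, an even function of $s$. Under $m$, the conditional law of $y$ given $s$ and the density of $s$ are
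\[
dm_s=\frac{e^{-R/h}}{g(s)}\,d\gamma,\qquad\omega(s)=\frac{g(s)\,e^{-u(s)/h}}I,\qquad\text{where } I:=\int_\R g\,e^{-u/h}ds .
\]
By \eqref{moments} and symmetry, $\gamma(R)\le Ch(s^2+h)$. Jensen's inequality gives $g\ge e^{-\gamma(R)/h}$. Integrating $(R-\gamma(R))(e^{-R/h}-e^{-\gamma(R)/h})\le0$ against $\gamma$ gives $m_s(R)\le\gamma(R)$. Thus
\begin{equation}\label{basic}
e^{-C(s^2+h)}\le g(s)\le1,\qquad m_s(R)\le Ch(s^2+h).
\end{equation}
Finally, the Hessian of $U$ is at least $K-1$, which is at least $\mu-1$ on $\one^\perp$. By the Bakry--\'Emery criterion, for every $s$ and every $F\in H^1(m_s)$,
\begin{equation}\label{poinc}
\Var_{m_s}(F)\le\frac h{\mu-1}\,m_s\big(\|D_yF\|^2\big).
\end{equation}

\begin{lemma}[Reduction to one dimension]\label{reduction}
Let $\vp\in C_c^\infty(\R^N)$ and $f(s):=m_s(\vp)$. Then
\[
\int\big(\vp-f(\ov x)\big)^2dm\le\frac{\E(\vp)}{\mu-1},\qquad
h\int_\R\frac{f'(s)^2}{1+Ch(1+s^2)}\,\omega(s)\,ds\le\E(\vp).
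\]
\end{lemma}

\begin{proof}
The first bound is \eqref{poinc} integrated against $\omega$. For the second, differentiate:
\[
f'(s)=m_s(\partial_s\vp)-\frac1h\Cov_{m_s}(\vp,\partial_sR).
\]
By \eqref{poinc}, \eqref{mixed} and \eqref{basic},
\[
\Var_{m_s}(\partial_sR)\le Ch\,m_s(R)\le Ch^2(1+s^2).
\]
Applying \eqref{poinc} to $\vp$ as well, we get
\[
|f'(s)|\le m_s\big((\partial_s\vp)^2\big)^{\frac12}+\big(Ch(1+s^2)\big)^{\frac12}\,m_s\big(\|D_y\vp\|^2\big)^{\frac12}.
\]
By Cauchy--Schwarz, $f'(s)^2\le(1+Ch(1+s^2))\,m_s(\|D\vp\|^2)$. It remains to integrate against $\omega$.
\end{proof}

\noindent
The prefactor comes from the next lemma. The Taylor expansion in its proof is a variant of the one in \cite[Section 3.2]{DGLP}.

\begin{lemma}\label{resistance}
We have
\[
\frac1{4h}\int_{-1}^1\frac{ds}{\omega(s)}\le\frac{e^{\frac1{4h}}}{p(N)}\,(1+Ch).
\]
\end{lemma}

\begin{proof}
Put $a:=\frac32\ov{y^2}$ and $T:=R-a=(s^2-1)a+s\,\ov{y^3}+\frac14\ov{y^4}$. A Gaussian integration and \eqref{p} give
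\[
g_1:=\gamma(e^{-a/h})=\frac{\sqrt2}{\pi\,p(N)}\ge c .
\]
Both $a$ and $R$ are nonnegative, so Taylor's formula yields
\[
e^{-R/h}\le e^{-a/h}\Big(1-\frac Th\Big)+\frac{T^2}{2h^2}.
\]
Integrate against $\gamma$. In the linear term, $\ov{y^3}$ contributes zero and $\ov{y^4}$ has a favourable sign. By \eqref{moments}, $\gamma(T^2)\le Ch^2((s^2-1)^2+h)$. Hence
\[
g(s)\le g_1-\kappa\,(s^2-1)+C\big((s^2-1)^2+h\big),\qquad\kappa:=\gamma\Big(\frac ah\,e^{-a/h}\Big)\in[0,1].
\]
What remains are one-dimensional Laplace integrals that do not involve $N$. Since $u''(\pm1)=2$,
\[
\int_\R e^{-u/h}ds=2\sqrt{\pi h}\,(1+O(h)),\qquad\int_\R(s^2-1)^je^{-u/h}ds=O(h^{\frac32})\quad(j=1,2).
\]
Thus $I\le2\sqrt{\pi h}\,g_1(1+Ch)$. Since $u(0)=\frac14$ and $u''(0)=-1$, the lower bound on $g$ in \eqref{basic} gives
\[
\int_{-1}^1\frac{ds}\omega\le I\int_{-1}^1e^{\frac uh+C(s^2+h)}ds\le I\sqrt{2\pi h}\,e^{\frac1{4h}}(1+Ch)\le\frac{4h}{p(N)}\,e^{\frac1{4h}}(1+Ch).\qedhere
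\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

The following proposition says that a function of small energy is nearly constant in each well. It is proved in Section \ref{s5}.

\begin{proposition}\label{twovalues}
Let $\vp\in C_c^\infty(\R^N)$ and $f(s):=m_s(\vp)$. Then
\[
\int\big(\vp-f(\sgn\ov x)\big)^2dm\le C\,\E(\vp).
\]
\end{proposition}

\noindent
The half-spaces $\{\pm\ov x>0\}$ both have mass $\frac12$, so $f(\sgn\ov x)$ has standard deviation $\frac12|f(1)-f(-1)|$. By Cauchy--Schwarz and Lemmas \ref{reduction} and \ref{resistance},
\[
\frac14\big(f(1)-f(-1)\big)^2\le\frac1{4h}\int_{-1}^1\frac{ds}\omega\cdot h\int_{-1}^1f'^2\omega\,ds\le\frac{e^{\frac1{4h}}}{p(N)}\,(1+Ch)\,\E(\vp).
\]
The triangle inequality for standard deviations and Proposition \ref{twovalues} now give
\[
\lambda(h,N)^{-\frac12}\le\frac{e^{\frac1{8h}}}{\sqrt{p(N)}}\,(1+Ch)+C\le\frac{e^{\frac1{8h}}}{\sqrt{p(N)}}\,(1+Ch),
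\]
where the last step uses $p(N)\le C$ and $e^{-\frac1{8h}}\le8h$. Thus $\lambda(h,N)\ge p(N)e^{-\frac1{4h}}(1-Ch)$. Together with \eqref{upper}, this proves the theorem. \qed

\section{Lower bound on the next eigenvalue}\label{s5}

\subsection{Proof of Proposition \ref{twovalues}}

We have $1+Ch(1+s^2)\le C(1+s^2)$, and $\omega$ is even. By Lemma \ref{reduction} it therefore suffices to prove, for every $f\in C^1([0,\infty))$,
\begin{equation}\label{hardy}
\int_0^\infty(f-f(1))^2\,\omega\,ds\le Ch\int_0^\infty\frac{f'^2}{1+s^2}\,\omega\,ds .
\end{equation}

\noindent{\it The interval $[0,1]$.} Here $c\le g\le1$ by \eqref{basic}, so we may replace $\omega$ by $e^{-u/h}$. The function $u$ is decreasing on $[0,1]$, and for $s,t\in[0,1]$,
\[
|u(s)-u(t)|=\tfrac14|s-t|(s+t)(2-s^2-t^2)\ge\tfrac14\,t(1-t)\,|s-t| .
\]
With $\ell:=4h/(t(1-t))$ this gives
\[
\int_0^te^{\frac{u(t)-u(s)}h}ds\int_t^1e^{\frac{u(s)-u(t)}h}ds\le\min(t,\ell)\,\min(1-t,\ell)\le\ell\min(t,1-t)\le8h .
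\]
So \eqref{muck} gives the part of \eqref{hardy} on $[0,1]$.

\medskip
\noindent{\it The interval $[1,\infty)$.} From \eqref{R} we compute
\[
R+s\,\partial_sR=\tfrac12s^2\|y\|^2+\|2sy+\tfrac12y^2\|^2\ge0 .
\]
Hence, by \eqref{basic}, for $s\ge1$,
\[
(\log g)'(s)=-\frac{m_s(\partial_sR)}h\le\frac{m_s(R)}{hs}\le Cs .
\]
For $1\le t\le s$ we have $u(s)-u(t)\ge\frac14(s^2-t^2)^2$, and therefore
\[
\log\frac{g(s)}{g(t)}\le C(s^2-t^2)\le\frac{u(s)-u(t)}{2h}+2C^2h .
\]
It follows that $\omega(s)\le C\omega(t)\,e^{-(u(s)-u(t))/2h}$. Since also $s-1\le u'(s)/t^2$, we obtain
\[
\int_t^\infty(s-1)\,\omega(s)\,ds\le\frac{C\omega(t)}{t^2}\int_t^\infty u'(s)\,e^{-\frac{u(s)-u(t)}{2h}}ds=\frac{2Ch\,\omega(t)}{t^2}.
\]
Now integrate the inequality $(f(s)-f(1))^2\le(s-1)\int_1^sf'(t)^2dt$ against $\omega(s)\,ds$ over $[1,\infty)$. Fubini's theorem and the last display give the remaining part of \eqref{hardy}. \qed

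\subsection{Proof of Theorem \ref{th3}}

Every three-dimensional subspace of $C_c^\infty(\R^N)$ contains some $\vp\ne0$ with $f(1)=f(-1)=0$. For this $\vp$, Proposition \ref{twovalues} reads $\int\vp^2dm\le C\E(\vp)$. Since $C_c^\infty(\R^N)$ is a core for $\E$, the min-max principle gives $\lambda_2(h,N)\ge c$. By \eqref{upper} and \eqref{p}, there is $h_1>0$ such that $\lambda(h,N)\le c/2$ for all $h\le h_1$ and all $N$. The second assertion follows with $\delta=c/2$. \qed

\begin{thebibliography}{99}
\small

\bibitem{BaEm} D. Bakry and M. \'Emery, Diffusions hypercontractives, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BaGeLe} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BaBoMe} F. Barret, A. Bovier and S. M\'el\'eard, Uniform estimates for metastable transition times in a coupled bistable system, \emph{Electron. J. Probab.} 15 (2010), 323--345.

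\bibitem{BDW} N. Berglund, G. Di Ges\`u and H. Weber, An Eyring--Kramers law for the stochastic Allen--Cahn equation in dimension two, \emph{Electron. J. Probab.} 22 (2017); arXiv:1604.05742.

\bibitem{BeFeGe} N. Berglund, B. Fernandez and B. Gentz, Metastability in interacting nonlinear stochastic differential equations I, \emph{Nonlinearity} 20 (2007), 2551--2581.

\bibitem{BeGe} N. Berglund and B. Gentz, Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond, \emph{Electron. J. Probab.} 18 (2013).

\bibitem{BoLe} S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, \emph{Geom. Funct. Anal.} 10 (2000), 1028--1052.

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, Metastability in reversible diffusion processes II, \emph{J. Eur. Math. Soc.} 7 (2005), 69--99.

\bibitem{BrDG} M. Brooks and G. Di Ges\`u, Sharp tunneling estimates for a double-well model in infinite dimension, \emph{J. Funct. Anal.} 281 (2021); arXiv:1911.03187.

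\bibitem{BrDG2} M. Brooks and G. Di Ges\`u, Eyring--Kramers asymptotics for infinite-dimensional stochastic gradient systems, arXiv:2606.16083 (2026).

\bibitem{DGLP} G. Di Ges\`u and D. Le Peutrec, Small noise spectral gap asymptotics for a large system of nonlinear diffusions, \emph{J. Spectr. Theory} 7 (2017), 939--984. Numbering follows arXiv:1506.04434.

\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 302--351.

\bibitem{HKN} B. Helffer, M. Klein and F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach, \emph{Mat. Contemp.} 26 (2004), 41--85.

\bibitem{HoSt} R. Holley and D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, \emph{J. Stat. Phys.} 46 (1987), 1159--1194.

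\bibitem{Le} M. Ledoux, Logarithmic Sobolev inequalities for unbounded spin systems revisited, in \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001, 167--194.

\bibitem{Lel} T. Leli\`evre, A general two-scale criteria for logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 256 (2009), 2211--2221.

\bibitem{MeSch} G. Menz and A. Schlichting, Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape, \emph{Ann. Probab.} 42 (2014), 1809--1884.

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972), 31--38.

\bibitem{OtRe} F. Otto and M. G. Reznikoff, A new criterion for the logarithmic Sobolev inequality and two applications, \emph{J. Funct. Anal.} 243 (2007), 121--157.

\end{thebibliography}
\end{document}
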